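\documentclass[aps,pre,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{{\rm Prob}}

\begin{document}
\title{Convergence to a traveling wave in the minimax contest on a random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two players move alternately down a tree with $Z$ branches per node, whose bonds carry independent scores equal to 1 with probability $p$ and to 0 otherwise. One player maximizes the total score $S_n$ after $n$ rounds, and the other minimizes it. For every $Z\geq2$ and $0<p<1$, we prove that the distribution of $S_n$ converges to a traveling wave. Its velocity $v$ is the only one for which a front exists, and $\langle S_n\rangle=vn+O(1)$. Just below the threshold $p_c$ at which $v$ reaches its maximum, we show that $2-v\sim c\,(p_c-p)^{1/2}$ and obtain $c$ exactly; for $Z=2$, $c=3/(2\pi\sqrt{p_c})$. For the fair game on the binary tree, where even convergence in law was an open problem, we show that $S_n-n$ converges almost surely.
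\end{abstract}

\pacs{02.50.-r, 02.50.Le, 05.40.-a}
\maketitle

The extremes of strongly correlated random variables are understood in only a few situations. One of them concerns sums of independent variables along the paths of a tree, which describe a directed polymer in a random medium \cite{DS}. The distribution of the smallest sum obeys a nonlinear recursion and propagates as a front invading an unstable state \cite{MK}. Such fronts exist for a continuum of velocities, one of which is picked out by a linear or nonlinear marginal stability criterion \cite{vS}.

In \cite{Sire}, Sire replaced the minimum by the outcome of a contest between two players. For the binary tree, he assumed a traveling wave form for the score distribution, supported it numerically, and deduced double exponential tails. He located a transition at $p_c=(27/32)^{1/3}$ and fitted the velocity below it by $2-v\approx c\,(p_c-p)^{1/2}$, with $c\approx0.50(1)$. He left the selection of $v$ open, suggesting nonlinear marginal stability as its mechanism.

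The rigorous results on this model are as follows. Devroye and Kamoun \cite{DK} had proved earlier that $S_n/n$ has a limit $v$, which is continuous in $p$ and has flat parts. Attia \emph{et al.} \cite{Attia} showed that $S_n$ is sharply concentrated within $O(n^{1/2+\epsilon})$ of $vn$. The closest work is that of Angel, Ray and Spinka \cite{ARS}, on the fair case $p=1/2$. They proved that $S_n-n$ is tight, converges in law for $Z\geq3$ (with computer assistance), and converges almost surely for $Z\geq15$. They conjectured almost sure convergence for all $Z\geq3$. For $Z=2$, they found a continuum of stationary distributions and left convergence open.

Here we establish the traveling wave for all $Z$ and $p$, characterize its velocity, compute the critical amplitude, and answer both convergence questions of \cite{ARS}. Several ideas are borrowed. Comparing the steepness of solutions goes back to Kolmogorov, Petrovskii and Piskunov \cite{KPP}; see also \cite{DGM}. For related bistable lattice maps, fronts are known to exist \cite{CF,FZ} and to have a unique velocity \cite{CF}, and a reduction of their dynamics to a circle map was observed in \cite{CAV}. These facts do not give convergence, since the solution could drift slowly along a family of fronts. The main new step is to exclude such a drift, using a barrier located in the tails.

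Each bond of an infinite rooted tree with $Z\geq2$ branches per node carries an independent score, equal to 1 with probability $p\in(0,1)$ and to 0 with probability $q=1-p$. The players know all the scores and move alternately from the root, the maximizer first. Let $S_n$ be the sum of the $2n$ scores collected in an optimally played game of $n$ rounds, and let $P_n(m)=\Prob(S_n\leq m)$. Define
\begin{equation}
KP(m)=qP(m)+pP(m-1),\qquad \phi(x)=x^Z,\qquad \psi(x)=1-(1-x)^Z .
\end{equation}
Then $P_{n+1}=TP_n\equiv\phi(K\psi(KP_n))$, and $P_0$ is the unit step at $m=0$. Explicitly,
\begin{equation}
TP(m)=\Phi\big(P(m-2),P(m-1),P(m)\big),\qquad
\Phi(a,b,c)=\big[q\,\psi(qc+pb)+p\,\psi(qb+pa)\big]^Z .
\end{equation}
A \emph{front} is a nondecreasing function, on the integers or on the real line, with limits 0 at $-\infty$ and 1 at $+\infty$. With $w=\min(p,q)$ and $C=(Z/w^2)^2$, we introduce the quantiles
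\begin{equation}
\ell_n=\max\{m:\Prob(S_n\leq m)<1/C\},\qquad
r_n=\min\{m:\Prob(S_n\geq m)<1/C\}.
\end{equation}
Finally, let $\sigma(x)=\sum_{i=0}^{Z-1}(1-x)^{-i}$, let $x_c\in(0,1)$ solve $\sigma(x_c)=Z^2$, and set
\begin{equation}
p_c=\left[\frac{x_c}{\psi(x_c)^Z}\right]^{1/(Z+1)},\qquad
c_Z=\frac1{\pi Z}\left[\frac{(Z+1)\,x_c\,\sigma'(x_c)}{2p_c}\right]^{1/2}.\label{pc}
\end{equation}

\medskip
\noindent\textbf{Theorem.} (i) For every $Z\geq2$ and $0<p<1$, there are a velocity $v\in[0,2]$ and a front $F$ on the real line such that
\begin{equation}
TF(z)=F(z-v),\qquad \lim_{n\to\infty}\sum_m\big|P_n(m)-F(m-vn)\big|=0.\label{main}
\end{equation}
When $v>0$ and $v<2$ respectively, the tails of $F$ are
\begin{align}
F(z)&\sim (Zq^2)^{-\frac{Z}{Z-1}}\exp\big[-\alpha_-(z)\,Z^{-z/v}\big], && z\to-\infty,\label{left}\\
1-F(z)&\sim (Zp^{Z+1})^{-\frac1{Z-1}}\exp\big[-\alpha_+(z)\,Z^{z/(2-v)}\big], && z\to+\infty,\label{right}
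\end{align}
where $\alpha_-$ and $\alpha_+$ have periods $v$ and $2-v$ and lie between positive constants.

(ii) One has $\ell_n\leq vn\leq r_n$ for all $n\geq1$, with $r_n-\ell_n$ bounded, and $\langle S_n\rangle=vn+O(1)$. If a front $W$ satisfies $TW(z)\geq W(z-v')$ for all real $z$, then $v\leq v'$. If it satisfies the reverse inequality, then $v\geq v'$. In particular, no front travels at a velocity other than $v$.

(iii) One has $v=2$ if and only if $p\geq p_c$. As $\delta=p_c-p\to0^+$,
\begin{equation}
v=2-c_Z\,\delta^{1/2}+O\big(\delta\ln(1/\delta)\big).\label{crit}
\end{equation}

(iv) For $p=1/2$ and every $Z\geq2$, $S_n-n$ converges almost surely.
\medskip

Statement (iv) is due to \cite{ARS} for $Z\geq15$. For $3\leq Z\leq14$, our proof of (iv) uses one computer-assisted estimate of \cite{ARS}, quoted below. Nothing else depends on numerical work.

We begin with some elementary properties of the recursion. The polynomial $\Phi$ is strictly increasing in each variable on $[0,1]^3$, so $T$ preserves order. It also commutes with translations. Let $g(x)=\Phi(x,x,x)=\psi(x)^Z$ and $\gamma(s)=\ln g(e^s)-s$ for $s\leq0$. Direct differentiation gives
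\begin{equation}
\gamma'(s)=Z^2/\sigma(e^s)-1.\label{gamma}
\end{equation}
Thus $\gamma$ is strictly concave, with $\gamma(-\infty)=-\infty$, $\gamma(0)=0$ and $\gamma'(0)=-1$. It follows that $g$ has a single fixed point $\xi$ in $(0,1)$, that $g'(\xi)>1$, and that $g(x)-x$ has the sign of $x-\xi$ on $(0,1)$. Since $x\leq\psi(x)\leq Zx$,
\begin{equation}
(w^2c)^Z\leq\Phi(a,b,c)\leq(Zc)^Z\qquad\text{for }a\leq b\leq c.\label{bounds}
\end{equation}
The terms of lowest degree in $\Phi$ form a homogeneous polynomial $N$ of degree $Z$, with $\kappa\equiv N(0,0,1)=(Zq^2)^Z$ and $N(0,r,1)>\kappa$ for $r>0$.

The distribution $\tilde P_n(j)=\Prob(2n-S_n\leq j)$ starts from the same step. It obeys the recursion obtained by exchanging $p$ with $q$ and $\phi$ with $\psi$. The corresponding polynomial $\tilde\Phi(a,b,c)=1-\Phi(1-c,1-b,1-a)$ has the same monotonicity and fixed point structure, satisfies Eq.~(\ref{bounds}), and has a lowest part of the same kind, with $\tilde\kappa=Zp^{Z+1}$. Every argument about the left tail therefore has a \emph{mirror image} about the right tail, in which $v$ becomes $2-v$.

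Our first task is to show that the width of the distribution stays bounded.

\smallskip
\noindent\emph{Lemma 1.} There is a constant $J$ such that $\Prob(|S_n-\langle S_n\rangle|\geq k)\leq Je^{-k}$ for all $n$ and $k$.
\smallskip

The inequalities $P_n(m-2)\leq P_{n+1}(m)\leq P_n(m)$ hold for $n=0$, hence for all $n$. Since also $g(P_n(m-2))\leq P_{n+1}(m)\leq g(P_n(m))$, we get
\begin{equation}
P_n(m-2)\leq g(P_n(m)),\qquad P_n(m)\geq g(P_n(m-2)).\label{two}
\end{equation}
Choose a closed interval $I\subset(0,1)$, centered at $\xi$, on which $g'>1$. The iterates of its endpoints under $g$ tend to 0 and 1 doubly exponentially. By Eq.~(\ref{two}), it is enough to bound the number of sites at which $P_n(m)\in I$. We show that, for some $\eta>0$, every interval $[P_n(m-1),P_n(m)]$ that meets $I$ has length at least $\eta$.

For $0\leq x_0\leq x_1\leq x_2\leq x_3\leq1$, put $y=\Phi(x_0,x_1,x_2)$ and $y'=\Phi(x_1,x_2,x_3)$. If $y=y'\in I$, all the $x_i$ are equal to one point of $g^{-1}(I)$. This point is interior to $I$, and the three partial derivatives of $\Phi$ sum to $g'>1$ there. By compactness, there is $\eta\in(0,1)$ with the following property: if $[y,y']$ meets $I$ and $y'-y<\eta$, then all the $x_i$ lie in $I$, and the partial derivatives sum to at least 1 on $[x_0,x_3]^3$. In that case $y'-y\geq\min_i(x_i-x_{i-1})$. Taking $x_i=P_n(m-3+i)$, we see that an interval meeting $I$ and shorter than $\eta$ at time $n+1$ requires one at time $n$. There is none at time 0, which proves the lemma.

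Next, we call a front $P$ \emph{steeper} than a front $G$ if $P(m)>G(m)$ implies $P(m')\geq G(m')$ for all $m'>m$. This relation passes to pointwise limits, is unchanged by the mirror symmetry, and holds for $P=P_0$ and any $G$.

\smallskip
\noindent\emph{Lemma 2.} Let $P$ be steeper than $G$. Then $TP$ is steeper than $TG$. If moreover $P(x)>C\,G(x)$ at some site $x$, then for all $n\geq0$,
\begin{equation}
T^nP(x)>C\,T^nG(x),\qquad T^nP\geq T^nG\ \text{ on }[x,\infty).\label{barrier}
\end{equation}

Indeed, steepness means that $\Delta=P-G$ is nonpositive for $m<m_0$ and nonnegative for $m\geq m_0$, with $m_0$ possibly infinite. Then $K\Delta\leq0$ for $m<m_0$ and $K\Delta\geq0$ for $m>m_0$. So $K\Delta$ has the same form, whatever its sign at $m_0$. Applying $\phi$ or $\psi$ does not change the sign of a difference, which proves the first assertion. For the second, Eq.~(\ref{bounds}) and $C^{Z-1}\geq(Z/w^2)^Z$ give
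\[
TP(x)\geq(w^2P(x))^Z>(w^2C\,G(x))^Z\geq C\,(ZG(x))^Z\geq C\,TG(x).
\]
Induction and steepness then yield Eq.~(\ref{barrier}).

This barrier is enough to determine the velocity. For any front $G$,
\begin{equation}
G(0)<1/C\quad\Longrightarrow\quad T^nG(\ell_n)<1/C.\label{quant}
\end{equation}
To see it, apply Lemma 2 with $P=P_0$ and $x=0$. The second inequality of Eq.~(\ref{barrier}) covers $\ell_n\geq0$, and the first covers the remaining case $\ell_n=-1$. Choosing $G=P_k(\cdot+\ell_k)$ gives $\ell_{n+k}\geq\ell_n+\ell_k$. The mirror image is $r_{n+k}\leq r_n+r_k$. By Lemma 1, both $\ell_n$ and $r_n$ equal $\langle S_n\rangle+O(1)$. Fekete's lemma therefore gives
\begin{equation}
v\equiv\lim_{n\to\infty}\frac{\langle S_n\rangle}{n}=\sup_{n\geq1}\frac{\ell_n}{n}=\inf_{n\geq1}\frac{r_n}{n},\qquad \langle S_n\rangle=vn+O(1).\label{vel}
\end{equation}
Now suppose that $TW\geq W(\cdot-v')$, and choose $z_0$ with $W(z_0)<1/C$. Equation~(\ref{quant}), with $G=W(z_0+\cdot)$, gives $W(z_0+\ell_n-v'n)<1/C$. Hence $\ell_n-v'n$ is bounded above, and $v\leq v'$. The mirror image completes the proof of (ii).

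We turn to the shape of the front. Let $\mathcal P$ be the closure of the set of integer translates of all the $P_n$, for the distance $\sum_m|P(m)-G(m)|$. The bound of Lemma 1 holds throughout $\mathcal P$, so its closed subsets with bounded mean are compact. Both $T$ and the mean are continuous on $\mathcal P$. Let $\Omega\subset\mathcal P$ be the set of limits of sequences $P_{n_k}(\cdot+m_k)$ with $n_k\to\infty$. It is closed and invariant under integer translations, and $T\Omega=\Omega$ by compactness.

By Lemma 2, $P_n$ is steeper than every translate of $P_{n'}$ for $n'\geq n$. Hence every translate of $P_n$ is steeper than every element of $\Omega$. Passing to the limit once more, any two elements of $\Omega$ are steeper than each other, so they cannot cross. Thus \emph{$\Omega$ is totally ordered}, and its elements are determined by their means.

The means form a closed set $M=M+1$. We write $G_y$ for the element of $\Omega$ with mean $y\in M$, so that $G_y\geq G_{y'}$ when $y<y'$. The relation $TG_y=G_{t(y)}$ defines a strictly increasing bijection $t$ of $M$. Extended linearly across the gaps of $M$, it becomes a homeomorphism of the line with $t(y+1)=t(y)+1$, that is, the lift of a circle map. Writing $s_n=\langle S_n\rangle$, we have $t^n(y)-y=\lim_k(s_{n_k+n}-s_{n_k})=vn+O(1)$ for $y\in M$. The velocity is therefore the rotation number of $t$. Note also that, by compactness, $s_{n_k}-m_k\to y$ with $n_k\to\infty$ implies $y\in M$ and $P_{n_k}(\cdot+m_k)\to G_y$.

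It remains to show that $s_n$ follows a single orbit of $t$. This requires two more lemmas.

\smallskip
\noindent\emph{Lemma 3.} Uniformly for $P\in\mathcal P$, the ratio $P(m-1)/P(m)$ tends to 0 as $P(m)\to0^+$.
\smallskip

It suffices to treat the $P_n$, and we may assume that they take arbitrarily small positive values. Let $\rho\in[0,1]$ be the upper limit of the ratio, and take a sequence of pairs $(n,m)$ realizing it. Put $x_i=P_{n-1}(m-3+i)$. Then $x_3\to0^+$ by Eq.~(\ref{bounds}), and $x_0\leq x_1=o(x_3)$ by Eq.~(\ref{two}). Along a subsequence, $x_2/x_3\to r\leq\rho$, so that
\[
\rho=\frac{N(0,0,r)}{N(0,r,1)}=\frac{\kappa\,r^Z}{N(0,r,1)}.
\]
If $r>0$, the right side is smaller than $r$, which is impossible. Hence $r=\rho=0$.

\smallskip
\noindent\emph{Lemma 4.} Let $0<v<2$. Suppose that $s_{n_k}-m_k\to y$, with $n_k\to\infty$ and integers $m_k$, and let $y'\in M$ with $y'>y$. There is $\epsilon>0$ such that, for all large $k$ and all $y''\in M$ with $|y''-y'|<\epsilon$,
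\begin{equation}
\limsup_{j\to\infty}\big[s_{n_k+j}-m_k-t^j(y'')\big]\leq0.\label{trap}
\end{equation}
If instead $y'<y$, the same holds with $\liminf\geq0$.
\smallskip

In words, once the solution has fallen behind a limiting front, it cannot overtake it. For the proof, choose $x$ with $G_y(x)>G_{y'}(x)$, and set $c_j=T^jG_y(x)$ and $c_j'=T^jG_{y'}(x)$. Strict monotonicity gives $c_j>c'_j$ for all $j$, and $c_j\to0$ because $v>0$.

We claim that $c_j>Cc_j'$ for some $j$. This is clear if some $c'_j$ vanishes, so assume that none does. Let $a_j$ and $b_j$ be the values of $T^jG_{y'}$ at $x-2$ and $x-1$. Then $c_{j+1}\geq\Phi(a_j,b_j,c_j)$ and $c'_{j+1}=\Phi(a_j,b_j,c'_j)$. By Lemma 3, $a_j\leq b_j=o(c'_j)$, so $\partial\ln\Phi(a_j,b_j,c)/\partial\ln c\to Z$ uniformly for $c\in[c_j',c_j]$. For large $j$, this gives
\[
\ln(c_{j+1}/c'_{j+1})\geq\tfrac32\ln(c_j/c'_j)>0,
\]
and the claim follows.

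Fix $j_0$ with $c_{j_0}>Cc'_{j_0}$. This strict inequality survives the replacement of $G_y$ by $P=P_{n_k}(\cdot+m_k)$ for large $k$, and of $G_{y'}$ by a nearby $G=G_{y''}$. Since $P$ is steeper than $G$, Lemma 2 gives $T^jP\geq T^jG$ on $[x,\infty)$ for all $j\geq j_0$. The bracket in Eq.~(\ref{trap}) is then
\[
\sum_m\big[T^jG(m)-T^jP(m)\big]\leq\sum_{m<x}T^jG(m).
\]
This tends to 0 by Lemma 1, since $v>0$. The case $y'<y$ is the mirror image.

We can now find $y_*\in M$ such that
\begin{equation}
s_n-t^n(y_*)\to0.\label{shadow}
\end{equation}
This will imply $\sum_m|P_n(m)-T^nG_{y_*}(m)|\to0$: after recentering, subsequential limits of the two terms lie in $\Omega$ and have the same mean. If $v=0$, the sequence $P_n$ is monotone in $n$ with bounded mean, so it converges to a fixed front and Eq.~(\ref{shadow}) holds. The case $v=2$ is the mirror image. We therefore assume that $0<v<2$.

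Suppose first that $v=a/b$ in lowest terms, and let $u(y)=t^b(y)-a$. The sequence $\hat s_j=s_{bj}-aj$ is bounded. Its set $\omega\subset M$ of limit points is compact and satisfies $u(\omega)=\omega$, so its extreme points $y_-\leq y_+$ are fixed by $u$. Suppose that some $y\in\omega$ lies strictly between them. If $u(y)\leq y$, Lemma 4, applied to a subsequence tending to $y_-$, gives
\[
y_+=\limsup_j\hat s_j\leq\limsup_j u^j(y)\leq y,
\]
a contradiction. If $u(y)\geq y$, the mirror argument gives the contradiction $y_-\geq y$. Hence $\omega=\{y_-,y_+\}$ consists of fixed points, and $\hat s_{j+1}-\hat s_j\to0$. The limit set of such a sequence is connected, so $y_-=y_+\equiv y_*$. Continuity of $T$ then gives Eq.~(\ref{shadow}) for all residues of $n$ modulo $b$.

For rational $v$, including 0 and 2, we define $F(m-vn)=T^nG_{y_*}(m)$ on the multiples of $1/b$. This is consistent because $u(y_*)=y_*$. It is nondecreasing because $t^k(y)-y-l$ has the sign of $kv-l$, for any integers with $kv\neq l$. Extending $F$ as a constant on each $[k/b,(k+1)/b)$, we obtain Eq.~(\ref{main}).

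Suppose now that $v$ is irrational. By Poincar\'e's theorem \cite{KH}, there is a continuous nondecreasing function $h$ with $h(y+1)=h(y)+1$ and $h(t(y))=h(y)+v$. The set $h(M)$ is closed and invariant under translations by $\pm1$ and $\pm v$, so it is the whole line.

The phase $\theta_n=h(s_n)-vn$ is bounded. Let $\theta$ be its lower limit, reached along a subsequence for which $s_{n_k}-m_k\to y$. Given $\epsilon'>0$, choose $y'\in M$ with $h(y')=h(y)+\epsilon'$. Lemma 4 and the uniform continuity of $h$ give, for large $k$,
\[
\limsup_n\theta_n\leq m_k+h(y)+\epsilon'-vn_k .
\]
The right side tends to $\theta+\epsilon'$. Hence $\theta_n\to\theta$.

Let $y_-\leq y_+$ be the extreme points of $M\cap h^{-1}(\theta)$. The intervals $[t^n(y_-),t^n(y_+)]$ are disjoint modulo 1, so their lengths tend to 0. Suppose that $\limsup[t^n(y_-)-s_n]>0$. Along a subsequence, we then have $s_{n_k}-m_k\to y$ and $t^{n_k}(y_-)-m_k\to y'>y$. Since $h(M)$ is the whole line, $y_-$ is a limit of points $y_0\in M$ with $h(y_0)<\theta$. Fix $k$ large, then take $y_0$ so close to $y_-$ that Lemma 4 applies to $y''=t^{n_k}(y_0)-m_k$. It gives $\lim\theta_n\leq h(y_0)<\theta$, a contradiction. The mirror argument gives $\limsup[s_n-t^n(y_+)]\leq0$. Thus Eq.~(\ref{shadow}) holds with $y_*=y_-$.

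For real $z$, let $y(z)$ be the smallest point of $M\cap h^{-1}(\theta-z)$, and set $F(z)=G_{y(z)}(0)$. The function $y(z)$ is decreasing, with $y(z-1)=y(z)+1$ and $y(z-v)=t(y(z))$. Hence $F$ is a front, $TF=F(\cdot-v)$, and $F(m-vn)=T^nG_{y_*}(m)$. This proves Eq.~(\ref{main}) in all cases.

The tails follow from Lemma 3, which applies because every sequence $F(z+\cdot)$ belongs to $\Omega$. Let $v>0$. By Eq.~(\ref{bounds}), $F(z)>0$ implies $F(z-v)>0$, so $F$ is positive everywhere. As $z\to-\infty$, we have $F(z-v)\sim\kappa F(z)^Z$. The function $Y(z)=-\ln[\kappa^{1/(Z-1)}F(z)]$ thus satisfies $Y(z-v)=ZY(z)+o(1)$. Summing a geometric series, we find that $\Lambda(z)=\lim_nZ^{-n}Y(z-nv)$ exists and equals $Y(z)+o(1)$. It is monotone and satisfies $\Lambda(z-v)=Z\Lambda(z)$. It is positive for very negative $z$, hence everywhere. This is Eq.~(\ref{left}), with $\alpha_-(z)=Z^{z/v}\Lambda(z)$, and Eq.~(\ref{right}) is its mirror image. The proof of (i) is complete. For $Z=2$, we recover the tails of \cite{Sire}, where $\alpha_\pm$ were taken to be constants.

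We now study the transition. As in \cite{Sire}, the probability $\tilde P_n(0)$ of a perfect score evolves under a scalar map,
\[
f(u)=\tilde\Phi(0,0,u)=\psi(p^{Z+1}u^Z).
\]
In the variable $x=p^{Z+1}u^Z$, this map is $x\mapsto p^{Z+1}g(x)$. With $\zeta=\ln(x/x_c)$, it becomes
\begin{equation}
\zeta\mapsto\zeta+(Z+1)\ln(p/p_c)+\gamma(\ln x_c+\zeta)-\gamma(\ln x_c).
\end{equation}
By Eq.~(\ref{gamma}), $\gamma$ is maximal at $\ln x_c$. At $p=p_c$, the point $u_c=\psi(x_c)$ is therefore fixed, and $f(u)<u$ elsewhere in $(0,1]$. For $p\geq p_c$, we get $\tilde P_n(0)\geq u_c$ for all $n$, so $v=2$.

For $p=p_c-\delta$ and small $\zeta$, the map reads
\begin{equation}
\zeta\mapsto\zeta-(\beta_1\delta+\beta_2\zeta^2)\big[1+O(|\zeta|+\delta)\big],\qquad
\beta_1=\frac{Z+1}{p_c},\quad\beta_2=\frac{x_c\,\sigma'(x_c)}{2Z^2}.\label{neck}
\end{equation}
This is the bottleneck familiar from intermittency \cite{PM}. Each step lowers $\Theta(\zeta)=\int_0^\zeta d\zeta'/(\beta_1\delta+\beta_2\zeta'^2)$ by $1+O(|\zeta|+\delta)$. The errors sum to $O\big(\int(|\zeta|+\delta)\,d\Theta\big)=O(\ln(1/\delta))$. Crossing a small fixed neighborhood of $u_c$ thus takes a number of steps
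\begin{equation}
\tau=\frac{\pi}{\sqrt{\beta_1\beta_2\,\delta}}+O\big(\ln(1/\delta)\big).\label{tau}
\end{equation}
Adding $O(\delta^2)$ to $f$ changes neither Eq.~(\ref{neck}) nor Eq.~(\ref{tau}). We show that the maximizer loses one point per crossing, by bounding the loss from both sides.

First, $\tilde\Phi(0,u_c,u_c)>\tilde\Phi(0,0,u_c)=u_c$ at $p=p_c$. We can thus fix a small $\eta>0$ such that $\tilde\Phi(0,u_c-\eta,u_c+\eta)\geq u_c+\eta$ for all small $\delta$. For $j\geq0$, induction on $n$ shows that $\tilde P_n(j+1)\geq u_c+\eta$ up to and including the first time at which $\tilde P_n(j)<u_c-\eta$. Moreover, $\tilde P_{n+1}(j+1)\geq f(\tilde P_n(j+1))$ at all times. Site $j+1$ therefore needs at least $\tau_-$ further steps to fall below $u_c-\eta$, where $\tau_-$ has the form (\ref{tau}) and does not depend on $j$. Hence $\tilde P_n(j)\geq u_c-\eta$ for $n<(j+1)\tau_-$. Letting $j\to\infty$ and using Lemma 1, we get $2-v\leq1/\tau_-$.

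Conversely, suppose that $\tilde P_n(j-1)\leq\delta^2$ at some time. This holds from the start for $j=0$, and it persists because $\tilde P_n$ is nonincreasing in $n$. From then on, $u_n=\tilde P_n(j)$ satisfies both
\[
u_{n+1}\leq f(u_n)+O(\delta^2)\qquad\text{and}\qquad u_{n+1}\leq(Zu_n)^Z .
\]
The first bound brings $u_n$ below $1/(2Z^2)$ in a time of the form (\ref{tau}), since only $O(1)$ steps are spent outside the bottleneck. The second then brings it below $\delta^2$ in $O(\ln\ln(1/\delta))$ steps. Hence $\tilde P_n(j)\leq\delta^2$ for $n\geq(j+1)\tau_+$, with $\tau_+$ of the form (\ref{tau}), and $2-v\geq1/\tau_+$.

The two bounds give Eq.~(\ref{crit}), with $c_Z=\sqrt{\beta_1\beta_2}/\pi$. Since $v$ is nondecreasing in $p$, they also give $v<2$ for all $p<p_c$. This proves (iii). For $Z=2$, one has $x_c=2/3$, $\sigma'(x_c)=9$ and $p_c^3=27/32$, so that
\begin{equation}
c_2=\frac{3}{2\pi\sqrt{p_c}}=0.4911\ldots
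\end{equation}
This agrees with the fit $0.50(1)$ of \cite{Sire}. It also shows that the interpolation formula proposed there, whose amplitude is $0.4974\ldots$, is not exact.

Finally, consider the fair game $p=1/2$, for which $v=1$ \cite{Sire,ARS}. By (i), the distribution $\hat P_n$ of $V_n=S_n-n$ converges for every $Z\geq2$ to a front $G$ with $TG=G(\cdot-1)$. This already answers the question of convergence in law for $Z=2$. To obtain (iv), we compare two games played on the same tree, as is done in the study of endogeny \cite{AB,MS}.

Let $(X,X')$ be a pair of integer variables with distributions $P$ and $P'$, and let $e(m)=\Prob(X'\leq m<X)$. Play one round on $Z^2$ independent copies of this pair, with the same bond scores for both components, and subtract 1. The new pair has $e^{\rm new}\leq L[P,P']\,e$, where
\begin{equation}
\big(L[P,P']\,e\big)(m-1)=\phi'\big(K\psi(KP')\big)(m)\;K\big[\psi'(KP)\,Ke\big](m),\label{L}
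\end{equation}
and $\phi'$, $\psi'$ are derivatives. This is a union bound. A disagreement of the two minima at level $m$ requires one branch that disagrees, while the unprimed values of the other $Z-1$ branches exceed $m$. A disagreement of the two maxima requires one branch that disagrees, while the primed values of the others are at most $m$.

The operator $L[G,G]$ is the derivative of the centered recursion at $G$. It is a band matrix with summable entries, so its spectral radius is the same on all the spaces $\ell^r$. For $3\leq Z\leq14$, the contraction estimate used in \cite{ARS} to prove their Theorem 1.2 shows that \emph{this spectral radius is less than 1} (see their Sec.~1.3). Apply Eq.~(\ref{L}) to the pairs $(V_n,V_{n+1})$ and $(V_{n+1},V_n)$. The corresponding operators converge in norm to $L[G,G]$, so $\Prob(V_n\neq V_{n+1})$ decays exponentially. The Borel--Cantelli lemma gives (iv) for these $Z$.

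For $Z=2$ this argument is unavailable, because of the continuum of stationary fronts found in \cite{ARS}. These are the fronts $H_\lambda$, $0<\lambda<1$, defined by
\begin{equation}
H_\lambda(0)=\lambda,\qquad \sqrt{H_\lambda(m-1)}+\sqrt{1-H_\lambda(m)}=1.\label{family}
\end{equation}
They increase strictly and continuously with $\lambda$ at every site. The relation in Eq.~(\ref{family}) is equivalent to $(KH_\lambda)^2=H_\lambda(\cdot-1)$, and it implies $\psi(KH_\lambda)=H_\lambda$.

We first check that $G$ belongs to this family. Let $Q=\psi(KG)$ and $\Delta=Q-G$. Using $\psi(x)=2x-x^2$ and $(KQ)^2=G(\cdot-1)$, we find
\[
\Delta(m)=G(m-1)-KG(m)^2=KQ(m)^2-KG(m)^2=\nu_m\big[\Delta(m)+\Delta(m-1)\big],
\]
where $\nu_m=[KQ(m)+KG(m)]/2$ is nondecreasing and tends to 0 at $-\infty$. Since $\Delta$ is bounded, iterating $(1-\nu_m)\Delta(m)=\nu_m\Delta(m-1)$ toward $-\infty$ gives $\Delta(m)=0$ whenever $\nu_m<1$. If $\nu_m=1$, then $Q(m)=G(m)=1$. Hence $Q=G$, and $G=H_{\lambda_*}$ for some $\lambda_*\in(0,1)$.

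Now take $\lambda>\lambda'$, and write $H=H_\lambda$, $H'=H_{\lambda'}$ and $D=H-H'>0$. The stationarity relations give
\[
D=(2-KH-KH')\,KD,\qquad D(\cdot-1)=(KH+KH')\,KD .
\]
Substituting in Eq.~(\ref{L}), we obtain
\begin{equation}
\big(L[H,H']D\big)(m-1)\leq\max\{\rho_1(m),\rho_1(m-1)\}\,\rho_2(m)\,D(m-1),
\end{equation}
where
\[
\rho_1=\frac{2(1-KH)}{2-KH-KH'}<1,\qquad \rho_2=\frac{2KH'}{KH+KH'}<1 .
\]
By Eq.~(\ref{family}), $H(m-1)=H(m)^2/[1+\sqrt{1-H(m)}]^2$, so $H'(m-1)/H(m-1)\leq[H'(m)/H(m)]^2$. Hence $H'/H$ and $\rho_2$ tend to 0 at $-\infty$. Symmetrically, $(1-H)/(1-H')$ and $\rho_1$ tend to 0 at $+\infty$. It follows that
\begin{equation}
L[H,H']D\leq\rho_0D\qquad\text{for some }\rho_0<1.\label{contr}
\end{equation}

Choose first $\lambda_*>\lambda>\lambda'$. Since $H'$ is stationary, Kolmogorov's extension theorem provides variables of distribution $H'$ at all nodes of even depth, which obey the centered minimax recursion \cite{AB}. Together with the bond scores, they are independent and identically distributed over the subtrees rooted at a given depth, and independent of the scores above. Let $X$ be the variable at the root, and let $e_n(m)=\Prob(X\leq m<V_n)$. Then $e_{n+1}\leq L[\hat P_n,H']\,e_n$.

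By Lemma 2, $\hat P_n$ is steeper than $H$. For large $n$ we have $\hat P_n(0)>H(0)$, so $\hat P_n\geq H$ on $[0,\infty)$. For $m<0$, we have $\hat P_n\geq H-o(1)$ uniformly, while $1-H\geq1-\lambda$. Thus $1-\hat P_n\leq[1+o(1)](1-H)$ uniformly in $m$, and
\[
e_{n+1}\leq[1+o(1)]\,L[H,H']\,e_n .
\]
For each fixed $n$, the ratio $e_n/D$ is bounded, because $e_n\leq H'$ and $e_n(m)=0$ for $m\geq n$. Since $D$ is summable, Eq.~(\ref{contr}) shows that $\Prob(V_n>X)\leq\sum_me_n(m)$ decays exponentially. Therefore $\limsup V_n\leq X$ almost surely. Letting $\lambda'\to\lambda_*$, we get $\Prob(\limsup V_n\leq m)\geq G(m)$.

Choose next $\lambda>\lambda'>\lambda_*$, let $X$ have distribution $H$, and put $e_n(m)=\Prob(V_n\leq m<X)$. Steepness now gives $\hat P_n\leq[1+o(1)]H'$ uniformly in $m$. By concavity of $\psi$, this implies $L[H,\hat P_n]\leq[1+o(1)]L[H,H']$ entry by entry. Also, $e_n\leq1-H$ and $e_n(m)=0$ for $m<-n$, so $e_n/D$ is again bounded. The same argument yields $\Prob(\liminf V_n\leq m)\leq G(m)$. Since $\liminf V_n\leq\limsup V_n$, both limits have distribution $G$ and are almost surely equal. This completes the proof of (iv).

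To summarize, the score distribution of the minimax contest converges to a traveling wave for every branching number and every bias. The front joins two stable states and admits a single velocity, so no marginal stability criterion is needed to select it. That velocity is the rotation number of a circle map, and games of length $n$ determine it within $O(1/n)$. Its square root singularity at $p_c$ comes from the time needed to cross a bottleneck, once for each point lost. In the fair game, the centered score of almost every tree is eventually independent of the length of the game. We have not obtained a closed form for $v(p)$. Nor have we decided whether $F$ is continuous for irrational $v$, as stated in \cite{Sire}, or whether $v(p)$ locks on noninteger rational values, as rotation numbers often do.

\end{document}
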